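\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\boxi}{\operatorname{box}}
\newcommand{\tw}{\operatorname{tw}}

\title{Boxicity and Treewidth: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A box in $\mathbb{R}^d$ is a product of $d$ closed intervals, and the
boxicity $\boxi(G)$ of a graph $G$ is the least $d$ for which $G$ is the
intersection graph of such boxes. Chandran and Sivadasan proved that
$\boxi(G)\le\tw(G)+2$, where $\tw(G)$ is the treewidth, and that there are
graphs of treewidth at most $t+\sqrt t$ and boxicity at least $t-\sqrt t$.

We prove each half of their theorem by one short induction, starting from the
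definitions. The first induction gives $\boxi(G)\le\tw(G)+1$, which was known
from a longer argument of Dvo\v{r}\'ak, Gon\c{c}alves, Lahiri, Tan and
Ueckerdt. The second gives graphs of treewidth at most $t+1$ and boxicity at
least $t$. Thus the upper bound is tight up to an additive $2$.
\end{abstract}

\section{Introduction}

\subsection{Boxicity}

All graphs are finite and simple, and $[d]=\{1,\dots,d\}$. A
\emph{$d$-dimensional box representation} of a graph $G$ assigns to each
vertex $v$ a box
\[
  R_1(v)\times\dots\times R_d(v),\qquad
  R_j(v)=[\ell_j(v),r_j(v)]\subseteq\mathbb{R},
\]
so that two distinct vertices are adjacent exactly when their boxes meet.
Intervals may be single points. The \emph{boxicity} $\boxi(G)$ is the least
$d$ for which such a representation exists. We regard $\mathbb{R}^0$ as a
point, so complete graphs have boxicity $0$.

The parameter is due to Roberts~\cite{Roberts}. Among the early results on it
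are the bounds $2$ for outerplanar graphs, by Scheinerman~\cite{Scheinerman},
and $3$ for planar graphs, by Thomassen~\cite{Thomassen}.

\subsection{Treewidth}

Treewidth, defined in Section~\ref{sec:defs}, measures how small the pieces
can be when a graph is assembled in a tree-like way; see
\cite[Chapter~12]{Diestel}. Chandran and Sivadasan~\cite{CS} showed that
$\boxi(G)\le\tw(G)+2$. They normalize a tree decomposition so that its nodes
correspond to the vertices, and they colour the vertices. They then build one
interval graph for each colour and one more from a depth-first traversal, and
check these by a case analysis on ancestors. They also construct graphs of
treewidth at most $t+\sqrt t$ and boxicity at least $t-\sqrt t$. That proof
attaches an auxiliary multigraph to a representation and finds a small tree
component in it.

Dvo\v{r}\'ak, Gon\c{c}alves, Lahiri, Tan and Ueckerdt~\cite{DGLTU} proved that
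a graph of treewidth $k$ is a touching graph of comparable boxes in
$\mathbb{R}^{k+1}$. In particular $\boxi(G)\le\tw(G)+1$. They extend the graph
to a $k$-tree and build the $k$-tree by clique-sums, keeping a small box in
reserve for every clique. Finally they shrink boxes to remove the added edges.
The value $k+1$ is attained for $k=1$ by trees that are not interval graphs,
and for $k=2$ by a graph of Bohra, Chandran and Raju~\cite{BCR}.

\section{Our Results}

We give a short, self-contained proof of the following statement.

\begin{mainthm}
Every graph $G$ satisfies $\boxi(G)\le\tw(G)+1$. For every integer $t\ge0$
there is a graph $G_t$ with $\tw(G_t)\le t+1$ and $\boxi(G_t)\ge t$.
\end{mainthm}

This contains the main theorem of~\cite{CS}. For $t\ge1$, the graph $G_t$ has
treewidth at most $t+\sqrt t$ and boxicity at least $t-\sqrt t$. Moreover
$\boxi(G_t)\ge\tw(G_t)-1$, so $\boxi(G_t)=(1-o(1))\tw(G_t)$ as $t\to\infty$.

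\medskip\noindent
\textbf{The upper bound.}
Each vertex of a separator is assigned a coordinate hyperplane, which is to be
touched by the boxes of its neighbours and by no others. Every component
behind the separator leaves some coordinate unused. We use that coordinate
twice: first to add one vertex of the component, and then to push the
component away from the rest of the graph.

Giving each separator vertex its own coordinate is also the idea of the
conditions on the root clique in~\cite{DGLTU}. Adding a vertex by means of one
coordinate is a standard step; see for instance \cite[Section~3.1]{DGLTU}. The
simplification comes from representing a component first and moving it
afterwards. No space has to be reserved, and no edges have to be added and
later removed. The normalization, global colouring and traversal of~\cite{CS}
are not needed either.

\medskip\noindent
\textbf{Tightness.}
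From~\cite{CS} we take the idea of a clique together with vertices that each
miss one member of it, and of looking at the extreme endpoints of the clique.
We arrange these further vertices in a tree instead of in cliques. One
application of the pigeonhole principle then removes a clique vertex and a
coordinate together, and this replaces the multigraph argument. We are not
aware of an earlier construction for general $t$ in which the boxicity is
within a constant of the treewidth.

\section{Tree Decompositions}\label{sec:defs}

\begin{defn}
A \emph{tree decomposition} of $G$ consists of a tree $T$ and a \emph{bag}
$X_a\subseteq V(G)$ for each node $a$ of $T$, such that
\begin{enumerate}
\item for each vertex $v$, the nodes whose bags contain $v$ form a nonempty
      subtree $T_v$ of $T$;
\item $T_u$ and $T_v$ share a node whenever $uv\in E(G)$.
\end{enumerate}
The \emph{treewidth} $\tw(G)$ is the least $k$ such that $G$ has a tree
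decomposition whose bags have at most $k+1$ vertices.
\end{defn}

We identify a component with its vertex set, and write $N(C)$ for the set of
vertices outside $C$ that have a neighbour in $C$. We need one standard fact,
familiar from the cops-and-robber description of treewidth~\cite{ST}.

\begin{lem}\label{lem:bag}
Let $S$ be a subset of a bag and let $C$ be a component of $G-S$. Then there is
a vertex $w\in C$ such that $N(C)\cup\{w\}$ is a subset of a bag.
\end{lem}

\begin{proof}
Root $T$ at a node whose bag contains $S$. As $C$ is connected,
$T_C=\bigcup_{v\in C}T_v$ is a subtree. Let $a$ be its node nearest to the
root, and take $w\in C\cap X_a$. For each $s\in N(C)\subseteq S$, the subtree
$T_s$ contains the root and meets $T_C$, so it contains $a$.
\end{proof}

\section{Treewidth vs Boxicity: The Upper Bound}

Let $d=\tw(G)+1$, and fix a tree decomposition of $G$ whose bags have at most
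$d$ vertices.

\begin{lem}\label{lem:main}
Let $S$ be a subset of a bag, let $c:S\to[d]$ be injective, and let $U$ be a
union of components of $G-S$. Then $G[U]$ has a $d$-dimensional box
representation, with all left endpoints at least $0$ and all right endpoints
at least $1$, such that for all $v\in U$ and $s\in S$,
\begin{equation}\label{eq:touch}
  vs\in E(G)\iff \ell_{c(s)}(v)=0. \tag{$*$}
\end{equation}
\end{lem}

\begin{proof}
We use induction on $|U|$, the case $U=\emptyset$ being trivial. Take a
component $C\subseteq U$ of $G-S$, and a vertex $w\in C$ as in
Lemma~\ref{lem:bag}. Then $|N(C)|<d$, so the set $F=[d]\setminus c(N(C))$ of
unused coordinates contains some $i$.

Apply induction to $U\setminus C$, with the same $S$ and $c$. Apply it also to
$C\setminus\{w\}$, with $N(C)\cup\{w\}$ in place of $S$, where $w$ is assigned
the coordinate $i$ and the vertices of $N(C)$ keep theirs. Let $M\ge1$ be an
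upper bound on all endpoints in the two representations.

\smallskip\noindent
\emph{Add $w$.} Put
\[
  R_j(w)=
  \begin{cases}
    \{0\} & \text{if } j=i,\\
    [0,M] & \text{if } j=c(s) \text{ for a neighbour } s\in N(C) \text{ of } w,\\
    [1,M] & \text{otherwise.}
  \end{cases}
\]
Let $v\in C\setminus\{w\}$. For $j\ne i$, the interval $R_j(w)$ contains
$r_j(v)$. So the boxes of $v$ and $w$ meet exactly when $\ell_i(v)=0$, which by
induction means $vw\in E(G)$. We now have a representation of $G[C]$ in which
\eqref{eq:touch} holds for all $v\in C$ and $s\in N(C)$.

\smallskip\noindent
\emph{Move $C$.} Translate all boxes of $C$ by $M+1$ in every coordinate of
$F$. In coordinate $i$ they now lie beyond all boxes of $U\setminus C$, so
together the two families represent $G[U]$. The only right endpoint below $1$
was $r_i(w)$, and it is now $M+1$. It remains to check \eqref{eq:touch} for
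$v\in C$. If $s\in N(C)$, then coordinate $c(s)$ has not changed. If
$s\in S\setminus N(C)$, then $c(s)\in F$, and both sides of \eqref{eq:touch}
are false.
\end{proof}

Taking $S=\emptyset$ and $U=V(G)$ gives the upper bound.

\begin{thm}\label{thm:upper}
Every graph $G$ satisfies $\boxi(G)\le\tw(G)+1$.
\end{thm}

\section{Tightness of the Bound}

\begin{thm}\label{thm:lower}
For every integer $t\ge0$ there is a graph $G_t$ with $\tw(G_t)\le t+1$ and
$\boxi(G_t)\ge t$.
\end{thm}

\begin{proof}
A \emph{word} is a possibly empty sequence of distinct elements of $[t]$. The
vertices of $G_t$ are the words and $t$ further vertices $p_1,\dots,p_t$. The
edges are as follows.
\begin{enumerate}
\item[a)] The vertices $p_1,\dots,p_t$ form a clique.
\item[b)] A word $x$ is adjacent to $p_i$ unless $x$ ends in $i$.
\item[c)] A word $x$ is adjacent to the word $xi$, for each $i\in[t]$ that
          does not occur in $x$.
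\end{enumerate}

\begin{claim}
$\tw(G_t)\le t+1$.
\end{claim}

The words induce a tree. Take a decomposition of this tree with bags of size
at most $2$, and add $p_1,\dots,p_t$ to every bag.

\begin{claim}
$\boxi(G_t)\ge t$.
\end{claim}

We use induction on $t$, the case $t=0$ being trivial. Let $t\ge1$, and suppose
that $G_t$ has a representation of dimension $d<t$. For each coordinate $j$,
put a \emph{left mark} on one $p_i$ with the largest $\ell_j(p_i)$, and a
\emph{right mark} on one $p_i$ with the smallest $r_j(p_i)$. There are $2d<2t$
marks, so some $p_i$ has at most one. By symmetry we may assume that it is
$p_t$.

Let $y$ be a word ending in $t$. Since $y$ is not adjacent to $p_t$, there is a
coordinate $j$ in which $R_j(y)$ lies entirely to the left or entirely to the
right of $R_j(p_t)$. In the first case, as $y$ is adjacent to every other
$p_i$, we have
\[
  \ell_j(p_i)\le r_j(y)<\ell_j(p_t)\qquad\text{for all } i<t,
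\]
so $p_t$ has the left mark of $j$. In the second case it likewise has the right
mark of $j$. Since $p_t$ has at most one mark, the coordinate and the side are
the same for every $y$. After a reflection if necessary, we thus have a
coordinate $j$ such that
\[
  r_j(y)<\ell_j(p_t)\qquad\text{for every word $y$ ending in $t$.}
\]

The vertices $p_1,\dots,p_{t-1}$ and the words avoiding $t$ induce $G_{t-1}$.
Each vertex $v$ of this subgraph is adjacent both to $p_t$ and to a word ending
in $t$: take $vt$ if $v$ is a word, and the one-letter word $t$ otherwise. Hence
$R_j(v)$ contains the point $\ell_j(p_t)$. So coordinate $j$ separates no two
vertices of $G_{t-1}$. Deleting it leaves a representation of $G_{t-1}$ of
dimension $d-1<t-1$, contrary to the induction hypothesis.
\end{proof}

\section{Consequences}

Apply Theorem~\ref{thm:lower} with $t=k-1$, together with
Theorem~\ref{thm:upper}. For every $k\ge1$, the largest boxicity of a graph of
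treewidth at most $k$ is then $k-1$, $k$ or $k+1$. The lower bound given
in~\cite{CS} was $k-2\sqrt k$. We do not determine which of the three values is
correct for $k\ge3$. In particular, we do not settle the conjecture of Chandran
and Sivadasan, recorded in~\cite{BCR}, that for every $k$ some $k$-tree has
boxicity $k+1$.

\end{document}
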